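\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\title[Decay of the modified K\"ahler-Ricci flow]{A short proof of exponential decay for the modified K\"ahler-Ricci flow on projective bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{maintheorem}{Main theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Scal}{\operatorname{Scal}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}

\begin{document}

\begin{abstract}
Generalized Quasi-Einstein (GQE) metrics are solitons of the modified K\"ahler-Ricci flow $\partial_t\omega_t=-\Ric(\omega_t)+\mathbb H\Ric(\omega_t)$. On an admissible projective bundle, Takahashi reduced this flow to a PDE on an interval, under a condition on the roots of a polynomial attached to the K\"ahler class. He also proved that convergent solutions decay exponentially when the admissible data are small. We give a short proof of his theorem, based on one weighted $L^1$-inequality for the second derivative of the Ricci potential. The proof needs neither the smallness of the data nor the assumption of convergence.
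\end{abstract}
\maketitle
\tableofcontents

%=====================================================================
\section{Introduction}\label{sect:1}

On a Fano manifold with a K\"ahler-Ricci soliton, the K\"ahler-Ricci flow with suitably invariant initial metric converges to the soliton, by a theorem of Tian and Zhu \cite{TZ07}. For an arbitrary K\"ahler class, Guan \cite{Guan07} introduced the modified K\"ahler-Ricci flow
\begin{equation}\label{eq:flow0}
\frac{\partial\omega_t}{\partial t}=-\Ric(\omega_t)+\mathbb H\Ric(\omega_t),
\end{equation}
where $\mathbb H$ is the harmonic projection. The role of solitons is then played by Generalized Quasi-Einstein (GQE) metrics, that is, solutions of $\Ric(\omega)-\mathbb H\Ric(\omega)=L_X\omega$ with $X$ a holomorphic vector field.

Takahashi \cite{Tak15} studied this flow on the admissible bundles of \cite{ACGT08}. There an admissible metric is described by a function $\Theta$ on $[-1,1]$, and an admissible class by constants $\{x_a\}$, which determine two polynomials $p_c$ and $P$. We write $Q=P/p_c$. When $P$ has exactly one root in $(-1,1)$, the class contains an admissible GQE metric $\Theta_\infty$, as shown by Maschler and T{\o}nnesen-Friedman \cite{MT11}. The main theorem of \cite{Tak15} makes two assertions about such a class. The first is that, in terms of $\Theta_t=(1+\varphi_t)\Theta_\infty$, the flow reduces to
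\begin{equation}\label{eq:phi}
\begin{split}
2\Theta_\infty\frac{\partial\varphi_t}{\partial t}
={}&\Theta_\infty\Theta_t\varphi_t''-(\Theta_\infty\varphi_t')^2+Q\Theta_\infty\varphi_t'\\
&+(\Theta_\infty Q'-Q\Theta_\infty')(1+\varphi_t)\varphi_t .
\end{split}
\end{equation}
The second is that convergent solutions of \eqref{eq:phi} decay exponentially, provided that the admissible data are small enough.

The proof of decay in \cite{Tak15} relies on a maximum principle argument of Koiso \cite{Koi90} and Guan \cite[Section 11]{Guan07}, which requires
\begin{equation}\label{eq:Koiso}
\Theta_\infty Q'-Q\Theta_\infty'<0\quad\text{on }[-1,1].
\end{equation}
This inequality is deduced from the log-concavity of $|P|$ by a further argument of Koiso. The log-concavity is in turn obtained from the limit of $P$ as $x_a\to0$, with a case analysis at the endpoints.

In this paper we bypass \eqref{eq:Koiso} and all of these steps. We prove the following statement, which contains Takahashi's theorem.

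\begin{maintheorem}[Theorem \ref{the:main}]
Let $\Omega$ be an admissible class on an admissible bundle, and suppose that $P$ has exactly one root in $(-1,1)$. Then, for any symplectic form \eqref{eq:metric} in $\Omega$, the modified K\"ahler-Ricci flow of admissible metrics reduces to \eqref{eq:phi}. Every solution $\Theta_t=(1+\varphi_t)\Theta_\infty$ satisfies
\[
\max_{[-1,1]}|\varphi_t|\le Ce^{-ct}
\]
throughout its interval of existence, with constants $C\ge0$ and $c>0$ determined by the bundle, the class and the initial metric.
\end{maintheorem}

The idea is to estimate the Ricci potential $\kappa_t$ instead of $\varphi_t$. Equation \eqref{eq:phi} is an expanded form of $2\partial_t(1/\Theta_t)=\kappa_t''$, and it follows that $r=\kappa_t''$ solves the Fokker-Planck equation $2\partial_tr=(\Theta_tr)''+(Qr)'$. If $z_0$ is the root of $P$, then the drift $Q$ has the sign of $z_0-z$. This sign makes
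\[
\int_{-1}^1\bigl(5-(z-z_0)^2\bigr)\,|\kappa_t''|\,dz
\]
decay exponentially, and it also implies that this integral controls $\varphi_t$.

Several ingredients are borrowed. The symplectic formulation of the flow and the identity \eqref{eq:kappa} come from \cite{Tak15}, and the construction of $\Theta_\infty$ comes from \cite{MT11}; we include proofs of what we use. Combining Kato's inequality \cite{Kat72} with a Lyapunov weight is a standard device for Fokker-Planck equations (cf.\ \cite{GMM,KMN}). Deducing convergence from the decay of the modified Ricci potential is familiar in the Fano case (cf.\ \cite{PSSW11}).

The paper is arranged as follows. Section \ref{sect:2} fixes conventions for the flow. Section \ref{sect:3} recalls the description of admissible metrics from \cite{ACGT08}, which is all that we quote beyond basic K\"ahler geometry. In Section \ref{sect:4} we compare an arbitrary admissible metric with the GQE metric. In Section \ref{sect:5} we reduce the flow and prove the decay.

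%=====================================================================
\section{Modified K\"ahler-Ricci flow}\label{sect:2}

Let $(M,J,\omega)$ be a compact K\"ahler manifold. We put $d^c=Jd$, so that $dd^c=2\sqrt{-1}\partial\bar\partial$. We also put $\Scal=\tr_\omega\Ric(\omega)$, which is half the Riemannian scalar curvature. The \textbf{Ricci potential} $\kappa$ is defined up to a constant by
\[
\Ric(\omega)-\mathbb H\Ric(\omega)=\tfrac12dd^c\kappa .
\]
A closed $(1,1)$-form is harmonic exactly when its trace is constant. Hence $\kappa$ is characterized by
\begin{equation}\label{eq:char}
\Scal-\tfrac12\tr_\omega dd^c\kappa=\text{const}.
\end{equation}

Given a holomorphic vector field $X$, we consider the equation
\begin{equation}\label{eq:flow}
\frac{\partial\omega_t}{\partial t}=-\Ric(\omega_t)+\mathbb H\Ric(\omega_t)+L_X\omega_t .
\end{equation}
Its stationary points are the GQE metrics with vector field $X$, and for $X=0$ it is \eqref{eq:flow0}. Both versions of the flow occur in \cite{Tak15}, and we will treat them together.

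%=====================================================================
\section{Admissible bundles}\label{sect:3}

We follow \cite[Sections 1 and 2.2]{ACGT08}. Let $S$ be a compact manifold covered by a product of simply connected K\"ahler manifolds $(S_a,\pm g_a,\pm\omega_a)$, $a\in\cA$, where the tensors $g_a,\omega_a$ descend to $S$. We assume that $S_a$ has complex dimension $d_a$ and that $\Scal(\pm g_a)=\pm d_as_a$ is constant. An \textbf{admissible bundle} is $M=\mathbb P(E_0\oplus E_\infty)\to S$, where $E_0,E_\infty$ are projectively flat Hermitian holomorphic bundles of ranks $d_0+1$, $d_\infty+1$ with
\[
\frac{c_1(E_\infty)}{d_\infty+1}-\frac{c_1(E_0)}{d_0+1}=\sum_{a\in\cA}\frac{[\omega_a]}{2\pi}.
\]
We use the following notation.
\begin{itemize}
\item $\hat\cA=\{a\in\cA\cup\{0,\infty\}\mid d_a>0\}$.
\item $(g_0,\omega_0)$ and $(-g_\infty,-\omega_\infty)$ are the fiberwise Fubini-Study metrics of $\mathbb P(E_0)$ and $\mathbb P(E_\infty)$, normalized so that $s_0=d_0+1$ and $s_\infty=-(d_\infty+1)$.
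\item $K$ generates the $U(1)$-action induced by scalar multiplication on $E_0$. Its moment map $z:M\to[-1,1]$ is given by $z([v_0:v_\infty])=(|v_0|^2-|v_\infty|^2)/(|v_0|^2+|v_\infty|^2)$.
\item $M^0=\{|z|<1\}$ is a $\mathbb C^*$-bundle over $\hat S=\mathbb P(E_0)\times_S\mathbb P(E_\infty)$. It carries a connection form $\theta$ with $\theta(K)=1$ and $d\theta=\sum_{a\in\hat\cA}\omega_a$.
\end{itemize}

The \textbf{admissible data} are numbers $x_a$, $a\in\cA$, with $0<|x_a|<1$ and $g_a/x_a>0$. We set $x_0=1$ and $x_\infty=-1$. Let $\cK$ be the set of $\Theta\in C^\infty([-1,1])$ such that
\[
\Theta>0\ \text{on }(-1,1),\qquad\Theta(\pm1)=0,\qquad\Theta'(\pm1)=\mp2 .
\]
For $\Theta\in\cK$, the tensors
\begin{equation}\label{eq:metric}
g=\sum_{a\in\hat\cA}\frac{1+x_az}{x_a}g_a+\frac{dz^2}{\Theta}+\Theta\theta^2,
\qquad
\omega=\sum_{a\in\hat\cA}\frac{\omega_a}{x_a}+d(z\theta)
\end{equation}
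extend from $M^0$ to a K\"ahler structure on $M$. This metric and the class $\Omega=[\omega]$ are called \textbf{admissible}. The form $\omega$ does not depend on $\Theta$, whereas the complex structure $J$ satisfies $Jdz=\Theta\theta$. With $p_c=\prod_{a\in\hat\cA}(1+x_az)^{d_a}$ and $F=p_c\Theta$, the scalar curvature is
\begin{equation}\label{eq:scal}
\Scal=\sum_{a\in\hat\cA}\frac{d_as_ax_a}{1+x_az}-\frac{F''}{2p_c}.
\end{equation}
For $k\in\mathbb R$, let $X_J^k$ be the holomorphic vector field $-\frac k2(JK+\sqrt{-1}K)$. For a function $f=f(z)$, we read off from \eqref{eq:metric} that
\begin{equation}\label{eq:calc}
dd^cf=d(\Theta f'\theta),\qquad
\tr_\omega d(f\theta)=\frac{(p_cf)'}{p_c},\qquad
L_{X_J^k}\omega=\frac k2\,d(\Theta\theta).
\end{equation}

The standard complex structure $J_c$ of $M$ corresponds to $\Theta_c=1-z^2$. Put $y_c=\frac12\log\frac{1+z}{1-z}$, and let $y$ be any primitive of $1/\Theta$. Then $y-y_c$ is smooth on $[-1,1]$. The map $[v_0:v_\infty]\mapsto[e^{(y-y_c)(z)}v_0:v_\infty]$ is a $U(1)$-equivariant diffeomorphism of $M$, and its inverse $\Psi$ satisfies
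\begin{equation}\label{eq:Psi}
\Psi^*y=y_c,\qquad\Psi^*\theta=\theta,\qquad\Psi^*\omega_a=\omega_a,\qquad\Psi^*J=J_c
\end{equation}
(see \cite[Section 1.4]{ACGT08}). Thus the metric $\Theta$ is represented on the fixed complex manifold $(M,J_c)$ by the K\"ahler form $\Psi^*\omega\in\Omega$.

\begin{remark}
Adding a constant to $y$ composes $\Psi$ with an automorphism from the $\mathbb C^*$-action. We leave this constant free. In particular, the normalization $\int_{-1}^1y\,dz=0$ of \cite{Tak15} is allowed.
\end{remark}

%=====================================================================
\section{GQE metrics on admissible bundles}\label{sect:4}

The polynomial $P$ of \cite{MT11,Tak15} is defined by
\begin{equation}\label{eq:P}
P'=2p_c\Bigl(\sum_{a\in\hat\cA}\frac{d_as_ax_a}{1+x_az}-\sigma\Bigr),\qquad P(\pm1)=\mp2p_c(\pm1),
\end{equation}
where $\sigma$ is the unique constant for which both boundary conditions can hold. The rational function $Q=P/p_c$ satisfies
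\begin{equation}\label{eq:Q}
Q(-1)=2(d_0+1),\qquad Q(1)=-2(d_\infty+1),
\end{equation}
and so it is smooth on $[-1,1]$. Indeed, the first value is immediate if $d_0=0$. If $d_0>0$, l'H\^opital's rule gives $Q(-1)=\lim_{z\to-1}P'/p_c'=2s_0$. The same argument applies at $z=1$.

\begin{lemma}[cf.\ \cite{Tak15}]\label{lem:kappa}
The Ricci potential of $\Theta\in\cK$ is a smooth function of $z\in[-1,1]$, determined by
\begin{equation}\label{eq:kappa}
F'+\kappa'F=P,\qquad\text{that is,}\qquad
\kappa'=\frac Q\Theta-(\log\Theta)'-\frac{p_c'}{p_c}.
\end{equation}
\end{lemma}

\begin{proof}
The function $\Theta$ is $1-z^2$ times a positive smooth function. Hence $Q-\Theta'-\Theta p_c'/p_c$ is smooth on $[-1,1]$, and it vanishes at $\pm1$ by \eqref{eq:Q}. So \eqref{eq:kappa} defines a smooth function $\kappa$ up to a constant. By \eqref{eq:calc}, \eqref{eq:P} and \eqref{eq:scal},
\[
\tfrac12\tr_\omega dd^c\kappa=\frac{(F\kappa')'}{2p_c}=\frac{P'-F''}{2p_c}=\Scal-\sigma,
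\]
which is \eqref{eq:char}.
\end{proof}

The proof also shows that $\kappa'$ is jointly smooth, up to $z=\pm1$, when $\Theta$ depends smoothly on a parameter.

From now on we assume that $P$ vanishes at exactly one point $z_0$ of $(-1,1)$. By \eqref{eq:Q}, this means that
\begin{equation}\label{eq:sign}
(z_0-z)\,Q(z)>0\qquad\text{for }z\in[-1,1]\setminus\{z_0\}.
\end{equation}
Put $I_z=[-1,z]$ for $z\le z_0$ and $I_z=[z,1]$ for $z>z_0$. If smooth functions $F,\kappa$ satisfy $F'+\kappa'F=P$ and $F(\pm1)=0$, then integrating $(e^\kappa F)'=e^\kappa P$ over $I_z$ gives
\begin{equation}\label{eq:rep}
F(z)=\int_{I_z}|P(s)|\,e^{\kappa(s)-\kappa(z)}\,ds .
\end{equation}

\begin{lemma}[\cite{MT11}]\label{lem:GQE}
There is a unique pair $(k_0,\Theta_\infty)\in\mathbb R\times\cK$ such that $\Theta_\infty$ has Ricci potential $k_0z$. The metric $\Theta_\infty$ is GQE.
\end{lemma}

\begin{proof}
The problem $F_\infty'+kF_\infty=P$, $F_\infty(\pm1)=0$ has a solution, necessarily unique, exactly when $\int_{-1}^1P(s)e^{k(s-z_0)}ds=0$. By \eqref{eq:sign}, this integral decreases strictly from $+\infty$ to $-\infty$ as $k$ increases, so it has one zero $k_0$. By \eqref{eq:rep}, $\Theta_\infty=F_\infty/p_c$ is positive on $(-1,1)$.

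As $z\to-1$ we have $p_c\sim A(1+z)^{d_0}$ with $A>0$, so $F_\infty\sim2A(1+z)^{d_0+1}$ by \eqref{eq:Q} and \eqref{eq:rep}. Thus $\Theta_\infty\sim2(1+z)$, and likewise $\Theta_\infty\sim2(1-z)$ as $z\to1$. Being a quotient of analytic functions, $\Theta_\infty$ therefore lies in $\cK$. Its Ricci potential is $k_0z$ by Lemma \ref{lem:kappa}, and it is GQE with vector field $X_J^{k_0}$ by \eqref{eq:calc}.
\end{proof}

We measure how far the Ricci potential of $\Theta\in\cK$ is from being affine by
\[
\cE(\Theta)=\int_{-1}^1\mu\,|\kappa''|\,dz,\qquad\mu(z)=5-(z-z_0)^2 .
\]
Note that $1\le\mu\le5$.

\begin{lemma}\label{lem:compare}
Every $\Theta\in\cK$ satisfies $e^{-2\cE(\Theta)}\Theta_\infty\le\Theta\le e^{2\cE(\Theta)}\Theta_\infty$.
\end{lemma}

\begin{proof}
The function $e^{k_0z}(F-F_\infty)$ vanishes at $\pm1$, and its derivative is $e^{k_0z}(k_0-\kappa')F$. By Rolle's theorem, $\kappa'=k_0$ at some point. Hence $|\kappa'-k_0|\le\cE(\Theta)$ everywhere, and
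\[
|\kappa(s)-\kappa(z)-k_0(s-z)|\le2\cE(\Theta)\qquad\text{for }s,z\in[-1,1].
\]
So the integrands in \eqref{eq:rep} for $F$ and for $F_\infty$ differ by a factor between $e^{-2\cE(\Theta)}$ and $e^{2\cE(\Theta)}$.
\end{proof}

%=====================================================================
\section{Modified K\"ahler-Ricci flow on admissible bundles}\label{sect:5}

Let $\Theta_t=(1+\varphi_t)\Theta_\infty$ be a family in $\cK$, smooth on $[-1,1]\times[0,T)$ with $T\le\infty$, and let $\kappa_t$ be its Ricci potential. A dot denotes the $t$-derivative at fixed $z$.

\begin{theorem}\label{the:reduce}
For any $k\in\mathbb R$, the following are equivalent.
\begin{enumerate}
\item There are primitives $y_t$ of $1/\Theta_t$, smooth in $t$, such that the associated forms $\Psi_t^*\omega$ solve \eqref{eq:flow} on $(M,J_c)$ with $X=X_{J_c}^k$.
\item On $(-1,1)$ we have
\begin{equation}\label{eq:short}
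2\,\frac{\partial}{\partial t}\Bigl(\frac1{\Theta_t}\Bigr)=\kappa_t'' .
\end{equation}
\item The function $\varphi_t$ solves \eqref{eq:phi}.
\end{enumerate}
\end{theorem}

\begin{proof}
Take any primitives $y_t$, smooth in $t$, and put $\zeta_t=\Psi_t^*z$. By \eqref{eq:Psi}, we have $\Psi_t^*\omega=\sum_a\omega_a/x_a+d(\zeta_t\theta)$ and $y_t(\zeta_t)=y_c$. Differentiating the latter identity gives $\dot\zeta_t=-\Psi_t^*(\Theta_t\dot y_t)$. Using \eqref{eq:calc}, we find that the two sides of \eqref{eq:flow} are
\[
-\Psi_t^*\,d(\Theta_t\dot y_t\,\theta)\qquad\text{and}\qquad
\tfrac12\Psi_t^*\,d\bigl(\Theta_t(k-\kappa_t')\,\theta\bigr).
\]
So \eqref{eq:flow} says that $d(f\theta)=0$, where $f=\Theta_t(2\dot y_t-\kappa_t'+k)$. Now $i_Kd(f\theta)=-df$, and $f(\pm1)=0$ because $\dot y_t$ and $\kappa_t'$ are smooth on $[-1,1]$. Thus \eqref{eq:flow} is equivalent to $f=0$, that is, to
\[
2\dot y_t=\kappa_t'-k .
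\]
The $z$-derivative of this equation is \eqref{eq:short}. Conversely, if \eqref{eq:short} holds and $y_0$ is any primitive of $1/\Theta_0$, then $y_t=y_0+\frac12\int_0^t(\kappa_s'-k)\,ds$ is a primitive of $1/\Theta_t$ which solves it. Hence (1) and (2) are equivalent.

Next put $b=Q/\Theta_\infty$. Subtracting the identities \eqref{eq:kappa} for $\Theta_t$ and $\Theta_\infty$ gives $\kappa_t'-k_0=-(\varphi_t'+b\varphi_t)/(1+\varphi_t)$. So \eqref{eq:short} reads
\[
\begin{split}
\frac{2\dot\varphi_t}{\Theta_\infty}
&=(1+\varphi_t)^2\Bigl(\frac{\varphi_t'+b\varphi_t}{1+\varphi_t}\Bigr)'\\
&=(1+\varphi_t)\varphi_t''-(\varphi_t')^2+b\varphi_t'+b'(1+\varphi_t)\varphi_t .
\end{split}
\]
After multiplication by $\Theta_\infty^2$, this is \eqref{eq:phi}.
\end{proof}

The next lemma is the only estimate that we need along the flow.

\begin{lemma}\label{lem:decay}
Suppose that $\Theta_t$ solves \eqref{eq:short}, and that $c\ge0$ is a constant with $\Theta_t+(z_0-z)Q\ge c\mu$ on $[-1,1]\times[0,T)$. Then $\cE(\Theta_t)\le e^{-ct}\cE(\Theta_0)$.
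\end{lemma}

\begin{proof}
We drop the subscript $t$, and put $r=\kappa''$ and $B=\Theta'+Q$. Differentiating \eqref{eq:kappa} in $t$ and using \eqref{eq:short}, we get $2\partial_t\kappa'=Qr+(\Theta r)'$. Hence
\[
2\dot r=(\Theta r'+Br)' .
\]
For $\varepsilon>0$, the smooth function $R=\sqrt{r^2+\varepsilon^2}$ then satisfies Kato's inequality
\[
2\dot R=(\Theta R'+BR)'-\frac{\varepsilon^2\Theta\,(r')^2}{R^3}-\frac{\varepsilon^2B'}{R}
\le(\Theta R'+BR)'+\varepsilon|B'| .
\]
We have $\Theta R'+BR=(\Theta R)'+QR$ and $\Theta(\pm1)=0$, so two integrations by parts give
\[
\int_{-1}^1\mu\,(\Theta R'+BR)'\,dz
=\bigl[\mu BR\bigr]_{-1}^1+\int_{-1}^1(\mu''\Theta-\mu'Q)R\,dz .
\]
The boundary term is negative, since $B(1)<0<B(-1)$ by \eqref{eq:Q} and $\Theta'(\pm1)=\mp2$. Moreover $\mu''\Theta-\mu'Q=-2(\Theta+(z_0-z)Q)\le-2c\mu$. Therefore
\[
\frac d{dt}\Bigl(e^{ct}\int_{-1}^1\mu R\,dz\Bigr)\le\frac\varepsilon2\,e^{ct}\int_{-1}^1\mu|B'|\,dz .
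\]
Integrate over $[0,t]$ and let $\varepsilon\to0$.
\end{proof}

Applying this lemma twice yields the main theorem.

\begin{theorem}\label{the:main}
Let $\Omega$ be an admissible class on an admissible bundle, and suppose that $P$ has exactly one root in $(-1,1)$. For any symplectic form \eqref{eq:metric} in $\Omega$, the flow \eqref{eq:flow0} and the flow \eqref{eq:flow} with $X=X_{J_c}^{k_0}$ both reduce to \eqref{eq:phi}, in the sense of Theorem \ref{the:reduce}. Every solution $\Theta_t=(1+\varphi_t)\Theta_\infty\in\cK$, $0\le t<T\le\infty$, satisfies
\[
\max_{[-1,1]}|\varphi_t|\le\bigl(e^{2\cE(\Theta_0)}-1\bigr)e^{-ct},
\]
where
\[
c=\frac15\min_{[-1,1]}\Bigl(e^{-2\cE(\Theta_0)}\Theta_\infty+(z_0-z)Q\Bigr)>0 .
\]
In particular, every convergent solution decays to $0$ exponentially.
\end{theorem}

\begin{proof}
The reduction is Theorem \ref{the:reduce} with $k=0$ and $k=k_0$. The constant $c$ is positive by \eqref{eq:sign}, since $\Theta_\infty\ge0$ and $\Theta_\infty(z_0)>0$.

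By \eqref{eq:sign}, Lemma \ref{lem:decay} applies with the constant $0$, so $\cE(\Theta_t)\le\cE(\Theta_0)$. Lemma \ref{lem:compare} then gives $\Theta_t\ge e^{-2\cE(\Theta_0)}\Theta_\infty$. Hence Lemma \ref{lem:decay} also applies with the constant $c$ above. Using Lemma \ref{lem:compare} once more, we obtain
\[
|\log(1+\varphi_t)|\le2\cE(\Theta_t)\le2\cE(\Theta_0)e^{-ct}.
\]
The stated bound follows, because $e^{\lambda x}-1\le\lambda(e^x-1)$ for $0\le\lambda\le1$.
\end{proof}

If a solution converges in $C^\infty([-1,1])$, then all of its $z$-derivatives are bounded, and interpolation with Theorem \ref{the:main} shows that each of them decays exponentially too. Like the theorem of \cite{Tak15}, Theorem \ref{the:main} concerns the function $\varphi_t$ along a given solution. We make no claim here about long-time existence, or about $C^\infty$-convergence of the metrics on $M$.

%=====================================================================
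\end{document}
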